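\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\di}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\ue}{\mathbf{u}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\be}{\mathbf{b}}
\newcommand{\je}{\mathbf{j}}
\newcommand{\re}{\mathbf{r}}
\newcommand{\ze}{\boldsymbol{\zeta}}
\newcommand{\Be}{\mathbf{B}}
\newcommand{\Ge}{\mathbf{G}}
\newcommand{\Je}{\mathbf{J}}
\newcommand{\Le}{\mathbf{L}}
\newcommand{\Me}{\mathbf{M}}
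\newcommand{\Ue}{\mathbf{U}}
\newcommand{\Ze}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ps}{\mathbb{P}_\sigma}
\newcommand{\ol}{\overline}
\newcommand{\into}{\int_\Omega}

\begin{document}

\title{Uniqueness and Regularity of Weak Solutions for a\\ Two-Phase Flow with Different Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier-Stokes/Cahn-Hilliard system of Abels, Garcke and Gr\"un with variable density, viscosity and mobility and a singular free energy. In two dimensions we prove global well-posedness in the energy space. In particular, weak solutions are unique. In three dimensions we prove local well-posedness for scaling critical initial velocities and initial phase fields in $H^2$. Uniqueness holds among all weak solutions and needs no separation from the pure phases. If the mobility varies by a factor less than $31+8\sqrt{15}$, the phase field of every weak solution is regular for all positive times and the Prodi-Serrin condition alone prevents blow-up. Local well-posedness for smooth free energies follows as a corollary.
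\end{abstract}

\section{Introduction and Main Result}

The subject of this paper is the diffuse interface model of Abels, Garcke and Gr\"un \cite{AGGr} for two viscous incompressible fluids of different densities in a bounded domain $\Omega\subseteq\R^d$, $d=2,3$. It consists of the equations
\begin{align}
\partial_t(\rho\ve)+\di\big(\ve\otimes(\rho\ve+\Je)\big)-\di(2\eta(\ph)D\ve)+\nabla\pi&=-\di(\nabla\ph\otimes\nabla\ph),\label{eq:1}\\
\di\ve&=0,\\
\partial_t\ph+\ve\cdot\nabla\ph&=\di(m(\ph)\nabla\mu),\label{eq:3}\\
\mu&=-\Delta\ph+W'(\ph)\label{eq:4}
\end{align}
in $\Omega\times(0,\infty)$ and the conditions
\begin{equation}\label{eq:5}
\ve|_{\partial\Omega}=0,\qquad \partial_n\ph|_{\partial\Omega}=\partial_n\mu|_{\partial\Omega}=0,\qquad (\ve,\ph)|_{t=0}=(\ve_0,\ph_0).
\end{equation}
The unknowns are the velocity $\ve$, the pressure $\pi$, the difference $\ph$ of the volume fractions and the chemical potential $\mu$. The density and the diffusive mass flux are
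\[
\rho=\rho(\ph)=\tfrac{\tilde\rho_1+\tilde\rho_2}{2}+\kappa\ph,\qquad \Je=-\kappa\, m(\ph)\nabla\mu,\qquad\text{where }\kappa=\tfrac{\tilde\rho_2-\tilde\rho_1}{2}.
\]
Furthermore, $D\ve$ is the symmetric part of $\nabla\ve$, $\eta$ is the viscosity, $m$ the mobility and $W$ the free energy density. The interfacial thickness has been set to one, which can be achieved by multiplying $\mu,m,W,\eta,\tilde\rho_i$ by constants.

Global weak solutions were constructed by Abels, Depner and Garcke \cite{ADG}. Abels and Weber \cite{AW} obtained a unique local strong solution for $W,m,\eta$ of class $C^5$, $\ve_0\in H^1_0$ and $\ph_0\in W^{4-4/p}_p$, $4<p<6$. For the logarithmic free energy and constant mobility, Giorgini \cite{G2,G3} proved local existence of strong solutions in bounded domains, and Abels, Garcke and Giorgini \cite{AGGi} proved global existence for $d=2$, regularity of the phase field of weak solutions, and a weak-strong uniqueness theorem. The strong solutions in these papers have $\ve_0\in H^1_0$ and $\mu|_{t=0}\in H^1$. Grasselli, Ouyang and Wu \cite{GOW} recently extended the theory of strong solutions to variable mobility, globally for $d=2$ and locally for $d=3$; see also Stange \cite{St} for a bulk-surface model. For singular $W$ the uniqueness results in \cite{G3,AGGi,GOW} need a solution which is strong up to the initial time and strictly separated from $\pm1$. For $d=3$ separation is an assumption. Uniqueness of two-dimensional weak solutions is known for equal densities and constant mobility by Giorgini, Miranville and Temam \cite{GMT}, and for the Cahn-Hilliard equation with variable mobility by Conti, Galimberti, Gatti and Giorgini \cite{CGGG}. Chen and Du \cite{CD} prove uniqueness for an anisotropic variable density system with constant viscosity and mobility, with $\ve_0$ in a critical interpolation space. To our knowledge, uniqueness of weak solutions of \eqref{eq:1}--\eqref{eq:5} for $d=2$ and $\tilde\rho_1\ne\tilde\rho_2$ has been open even for constant $m$ and $\eta$.

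\begin{remark}
Put $\be=\Je/\rho$, $\ue=\ve+\be$ and $\dot\ve=\partial_t\ve+\ue\cdot\nabla\ve$. Then $\ue\cdot n=0$ on $\partial\Omega$ and, with a new pressure,
\begin{equation}\label{eq:material}
\partial_t\rho+\di(\rho\ue)=0,\qquad \rho\dot\ve-\di(2\eta(\ph)D\ve)+\nabla\pi=-\ph\nabla\mu .
\end{equation}
Thus mass and momentum are transported by $\ue$. Our estimates for $\ve$ rely on this structure.
\end{remark}

\begin{assumption}\label{ass}~
\begin{enumerate}
\item $\Omega\subseteq\R^d$, $d=2,3$, is a bounded smooth domain and $\tilde\rho_1,\tilde\rho_2>0$.
\item $m,\eta\in C^2_b(\R)$ have positive lower bounds.
\item $W\in C([-1,1])\cap C^2((-1,1))$ satisfies $W''\ge-\theta$ for some $\theta\ge0$, and $W'(s)\to\pm\infty$, $W''(s)/|W'(s)|\to\infty$ as $s\to\pm1$.
\end{enumerate}
\end{assumption}

The logarithmic free energy is included. The condition on $W''/|W'|$ serves only to quote the existence theorem of \cite{ADG}. We call $(\ve_0,\ph_0)$ \emph{admissible} if $\ve_0\in L^2_\sigma(\Omega)$, $\ph_0\in H^1(\Omega)$, $|\ph_0|\le1$ and the mean of $\ph_0$ lies in $(-1,1)$. Weak solutions are those of \cite{ADG}. They satisfy the energy inequality, see Section~\ref{sec:prelim}. We call a weak solution \emph{strong} on an interval if, for every compact subinterval $I$,
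\begin{gather}
\ve\in H^1(I;L^2_\sigma)\cap L^2(I;H^2),\notag\\
\ph\in H^1(I;H^1)\cap L^\infty(I;W^2_6),\qquad \mu\in L^\infty(I;H^1)\cap L^2(I;W^2_6).\label{eq:strong}
\end{gather}

\begin{theorem}[Well-posedness in the energy space]\label{thm:2d}
Let $d=2$ and let Assumption~\ref{ass} hold. For all admissible data, \eqref{eq:1}--\eqref{eq:5} has exactly one weak solution. It is strong on $(0,\infty)$. For every $T<\infty$ the map $(\ve_0,\ph_0)\mapsto(\ve,\ph)$ is continuous from the set of admissible data, with the norm of $L^2\times H^1$, to $C([0,T];L^2_\sigma\times H^1)$.
\end{theorem}

For $d=3$ we take $\ve_0$ in the Fujita-Kato space $D(A^{1/4})\subseteq H^{1/2}$, cf.\ \cite{FK}, where $A$ is the Stokes operator, and we assume
\begin{equation}\label{eq:H2}
\ph_0\in H^2(\Omega),\qquad\partial_n\ph_0|_{\partial\Omega}=0,\qquad W'(\ph_0)\in L^2(\Omega).
\end{equation}
Note that $\|\ph_0\|_{L^\infty}=1$ is allowed.

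\begin{theorem}[Three dimensions]\label{thm:3d}
Let $d=3$, let Assumption~\ref{ass} hold and let the data be admissible.
\begin{enumerate}
\item Assume $\ve_0\in D(A^{1/4})$ and \eqref{eq:H2}. Then there is $T^*\in(0,\infty]$ such that all weak solutions coincide on $[0,T^*)$ and are strong on $(0,T^*)$. If $T^*<\infty$, then
\begin{equation}\label{eq:blowup}
\int_{T^*/2}^{T^*}\Big(\|\ve\|_{L^r}^q+\|\nabla\mu\|_{L^2}^{8/3}\Big)dt=\infty\qquad\text{whenever }\tfrac2q+\tfrac3r=1,\ 3<r\le\infty.
\end{equation}
\item Assume
\begin{equation}\label{eq:K}
K:=\frac{\max_{[-1,1]}m}{\min_{[-1,1]}m}<31+8\sqrt{15}=61.98\ldots
\end{equation}
Then every weak solution satisfies \eqref{eq:strong} for all compact $I\subseteq(0,\infty)$. In particular, the term with $\nabla\mu$ can be omitted in \eqref{eq:blowup}.
\end{enumerate}
\end{theorem}

For smooth free energies, which are the setting of \cite{AW}, we obtain:

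\begin{corollary}\label{cor}
Replace Assumption~\ref{ass}.3 by $W\in C^2(\R)$. Let $\ve_0\in L^2_\sigma(\Omega)$ if $d=2$ and $\ve_0\in D(A^{1/4})$ if $d=3$. Let $\ph_0\in H^2(\Omega)$ with $\partial_n\ph_0=0$ and $|\ph_0|\le1$. Then for some $T>0$ there is exactly one weak solution on $[0,T]$ with $\ph\in C(\ol\Omega\times[0,T])$, and it is strong on $(0,T]$.
\end{corollary}

For constant $\ph$ the system reduces to the Navier-Stokes equations, and we do not decide whether $T^*=\infty$. We also do not know whether \eqref{eq:K} can be dropped, or whether \eqref{eq:H2} can be relaxed to $\ph_0\in H^1$ for $d=3$.

The main obstacle to uniqueness is the term $(\Je_1-\Je_2)\cdot\nabla\ve_2$ in the equation for the difference of two solutions. Without separation we have no Lipschitz estimate for $\mu_1-\mu_2$. However, $\Je_1-\Je_2$ is essentially the time derivative of a field $\Ze$ with $\di\Ze=\rho_2-\rho_1$, and the term disappears from the equation for
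\[
\Me=\rho_1(\ve_1-\ve_2)+\Ze\cdot\nabla\ve_2 .
\]
This is analogous to Alinhac's good unknown \cite{Al}. We estimate $\Me$ in a negative norm, as is done for the velocity in \cite{GMT}, but we let the norm depend on a length scale of about $\sqrt t$. For $\ph_1-\ph_2$ we use the weighted dual norm of \cite{BB,CGGG}. Regularity is proved directly for a given weak solution. For the phase field we combine the energy identity with convexity, in the spirit of the theory of evolution inequalities \cite{Br,Sa}, and use a cancellation in the convective term from \cite{AGGi}.

Section~\ref{sec:prelim} collects notation, known facts on weak solutions and elliptic estimates. In Section~\ref{sec:main} we deduce the results above from three propositions, which concern the phase field, the velocity and the difference of two solutions. They are proved in Sections~\ref{sec:phase}, \ref{sec:vel} and~\ref{sec:diff}.

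\section{Preliminaries}\label{sec:prelim}

The norms of $L^p(\Omega)$, $W^k_p(\Omega)$ and $H^1(\Omega)'$ are written $\|\cdot\|_p$, $\|\cdot\|_{k,p}$ and $\|\cdot\|_*$. The norm and scalar product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. We put $V=H^1_0(\Omega)^d\cap L^2_\sigma(\Omega)$ and denote the Helmholtz projection by $\Ps$. We write $m,\eta$ for $m(\ph),\eta(\ph)$, sum over repeated spatial indices, and set
\[
\je=m\nabla\mu,\qquad a(\we,\ze)=\into2\eta D\we:D\ze,\qquad \sigma_p=\frac d2-\frac dp,\qquad \beta=1-\frac d4 .
\]
Inequalities between functions of time hold almost everywhere. The inequalities of Korn, Poincar\'e, Young and Gagliardo-Nirenberg are often used without comment.

Let $E=\into(\frac12|\nabla\ph|^2+W(\ph))$. A \emph{weak solution} is a triple $(\ve,\ph,\mu)$ with the following properties. The pair $(\ve,\ph)$ is bounded and weakly continuous on $[0,\infty)$ with values in $L^2_\sigma\times H^1$ and attains the initial data. For all $T<\infty$,
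\[
(\ve,\ph,\mu,W'(\ph))\in L^2(0,T;V\times H^2\times H^1\times L^2).
\]
Equation \eqref{eq:1} holds for compactly supported solenoidal test functions, \eqref{eq:3} with $\partial_n\mu=0$ holds weakly, and \eqref{eq:4} and $\partial_n\ph=0$ hold almost everywhere. Finally,
\begin{equation}\label{eq:energy}
\Big[E+\frac12\into\rho|\ve|^2\Big]_s^t+\int_s^t\big(a(\ve,\ve)+(\je,\nabla\mu)\big)\le0\qquad\text{for all }t\ge s
\end{equation}
holds for $s=0$ and for almost every $s>0$. Times $s$ with this property are called \emph{good}. Weak solutions on $[0,T]$ are defined in the same way. By \cite[Theorem~3.4]{ADG}, under Assumption~\ref{ass} a weak solution exists for all admissible data.

For a weak solution we define
\[
N=\Big(1+\into m|\nabla\mu|^2\Big)^{1/2},\qquad\Lambda=N^{2/(6-d)} .
\]
The mean of $\ph$ is constant, $|\ph|\le1$, and
\begin{gather}
\|\ve\|+\|\nabla\ph\|\le C,\qquad\int_0^\infty(\|\nabla\ve\|^2+\|\nabla\mu\|^2)\le C,\qquad\|\partial_t\ph\|_*\le CN,\label{eq:basic}\\
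\|\mu\|_{1,2}+\|W'(\ph)\|_6+\|\ph\|_{2,6}+\|\ph\|_{2,2}^2\le CN.\label{eq:ell}
\end{gather}
The bounds \eqref{eq:ell} are standard, see \cite{Ab,GMT}. They follow by testing \eqref{eq:4} with $\ph$ minus its mean, with truncations of $(W'(\ph)+\theta\ph)^5$, and with $-\Delta\ph$. The constants depend on the solution only through bounds for its initial energy and for the distance of the mean of $\ph_0$ from $\pm1$. Interpolating between $H^1$ and $H^2$ if $d=2$, and between $L^\infty$ and $W^2_6$ if $d=3$, we get the first of the estimates
\begin{equation}\label{eq:gradphi}
\|\nabla\ph\|_r\le C_r\Lambda^{1-d/r}\ \ (12\le r<\infty),\qquad\|\nabla\ph\|_{2d}\le CN^{\frac{d-1}4},\qquad\|\nabla(\ve\cdot\nabla\ph)\|\le CN\|\nabla\ve\| .
\end{equation}
The other two also follow directly from \eqref{eq:basic} and \eqref{eq:ell}.

The chain rule for convex functionals \cite[Lemme~3.3]{Br}, applied in $H^1(\Omega)'$ to $E+\frac\theta2\|\ph\|^2$, shows that $E$ is absolutely continuous on every $[0,T]$ with
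\begin{equation}\label{eq:chain}
E'=\langle\partial_t\ph,\mu\rangle=-(\je-\ph\ve,\nabla\mu).
\end{equation}
Hence $\ph\in C([0,\infty);H^1)$. Subtracting \eqref{eq:chain} from \eqref{eq:energy} gives, for good $s$ and all $t\ge s$,
\begin{equation}\label{eq:kinetic}
\Big[\frac12\into\rho|\ve|^2\Big]_s^t+\int_s^ta(\ve,\ve)\le-\int_s^t(\ph\nabla\mu,\ve).
\end{equation}
Since $\sqrt\rho\,\ve$ is weakly continuous, it follows that $\ve(t)\to\ve_0$ in $L^2$ as $t\to0$.

We say that $\alpha$ is a \emph{$\Lambda$-coefficient} if $0<c\le\alpha\le C$ and $\|\nabla\alpha\|_r\le C_r\Lambda^{1-d/r}$ for $12\le r<\infty$. By \eqref{eq:gradphi}, $m$, $\eta$ and $\ph+2$ are $\Lambda$-coefficients.

\begin{lemma}\label{lem:neumann}
Let $\Lambda\ge1$, let $\alpha$ be a $\Lambda$-coefficient and $2\le p<\infty$. Then for $\eps>0$
\begin{equation}\label{eq:product}
\||\nabla\alpha|X\|_p\le\eps\|X\|_{1,p}+C_\eps\Lambda^{1+\sigma_p}\|X\|.
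\end{equation}
If $\psi\in H^1$ solves $\di(\alpha\nabla\psi)=f\in L^p$, $\partial_n\psi=0$ weakly, then
\begin{equation}\label{eq:neu1}
\|\nabla\psi\|_{1,p}\le C(\|f\|_p+\Lambda^{1+\sigma_p}\|\nabla\psi\|).
\end{equation}
If $f\in H^1$, $A_0=\|\nabla\psi\|$ and $A_2=\|\nabla f\|+\Lambda^2A_0$, then
\begin{align}
\|f\|_p+\|\nabla\psi\|_{1,p}+\Lambda^{1+\sigma_p}A_0&\le CA_0^{(1-\sigma_p)/2}A_2^{(1+\sigma_p)/2}&&\text{if }\sigma_p\le1,\label{eq:neu2}\\
\|\nabla\psi\|_r&\le CA_0^{1-\sigma_r/2}A_2^{\sigma_r/2}&&\text{if }2\le r\le\infty.\label{eq:neu3}
\end{align}
\end{lemma}

\begin{proof}
With $\vartheta=(1-\frac d{6p})/(1+\sigma_p)$ we have $\|\nabla\alpha\|_{6p}\|X\|_{6p/5}\le C(\Lambda^{1+\sigma_p}\|X\|)^\vartheta\|X\|_{1,p}^{1-\vartheta}$. This gives \eqref{eq:product}. The $L^p$-theory for $\Delta\psi=\alpha^{-1}(f-\nabla\alpha\cdot\nabla\psi)$ yields $\psi\in W^2_p$ by bootstrapping, and then \eqref{eq:neu1} by \eqref{eq:product}. The function $f$ has mean zero and $\|f\|^2\le CA_0\|\nabla f\|$, which implies \eqref{eq:neu2}. Interpolation between $L^2$ and $W^1_6$ gives \eqref{eq:neu3}.
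\end{proof}

\begin{lemma}\label{lem:stokes}
Let $\eta=\eta(\ph)$ and let $\we\in V$ solve $-\di(2\eta D\we)+\nabla\pi=\mathbf g\in L^2$. If $\|\ph\|_{1,r}\le R$ for some $r>d$, then $\|\we\|_{2,2}+\|\nabla\pi\|\le C(r,R)\|\mathbf g\|$. If in addition $\eta$ is a $\Lambda$-coefficient, then, with $C$ independent of $R$,
\[
\|\we\|_{2,2}+\|\nabla\pi\|\le C(\|\mathbf g\|+\Lambda^2\|\nabla\we\|).
\]
\end{lemma}

\begin{proof}
The first statement is \cite[Lemma~4]{Ab}. For the second we may assume that $\mathbf g\in L^2_\sigma$ and $\into\pi=0$. We estimate the pressure as in \cite{GMT}. If $\Delta\chi=\pi$ and $\partial_n\chi=0$, then by the trace inequality
\[
\|\pi\|^2=(2\eta D\we,\nabla^2\chi)-\int_{\partial\Omega}2\eta(D\we\,n)\cdot\nabla\chi\le C\|\nabla\we\|^{1/2}\|\we\|_{2,2}^{1/2}\|\pi\|.
\]
Moreover, $-\Delta\we+\nabla(\pi/\eta)=\eta^{-1}(\mathbf g+2D\we\nabla\eta)-\eta^{-2}\pi\nabla\eta$. The classical Stokes estimate and \eqref{eq:product} give $\|\we\|_{2,2}+\|\nabla\pi\|\le C\|\mathbf g\|+C\Lambda(\|\nabla\we\|+\|\pi\|)$. We conclude by Young's inequality.
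\end{proof}

Finally, we set
\[
\Gamma=\|\nabla\partial_t\ph\|+(\|\nabla\ve\|+\Lambda^2)N,\qquad\cH=|\nabla^2\mu|+|\nabla\ph||\nabla\mu|,
\]
and say that \emph{$\ph$ is regular on $I$} if $N\in L^\infty(I)$ and $\Gamma\in L^2(I)$. In that case Lemma~\ref{lem:neumann}, applied to \eqref{eq:3}, and \eqref{eq:gradphi} give for $2\le p<\infty$ with $\sigma_p\le1$
\begin{equation}\label{eq:H}
\|\cH\|_p+\|\be\|_{1,p}+\|\partial_t\ph\|_p\le CN^{\frac{1-\sigma_p}2}\Gamma^{\frac{1+\sigma_p}2}\le C\Gamma,\qquad\|\nabla\mu\|_\infty\le CN^{1-\frac d4}\Gamma^{\frac d4}.
\end{equation}
In particular \eqref{eq:strong} holds. Note that $|\nabla\be|+|\di\je|+|\be||\nabla\ph|\le C\cH$.

\section{Proof of the Main Result}\label{sec:main}

We say that we are in \emph{situation (S)} if either $d=2$ and $T<\infty$ is arbitrary, or $d=3$, $\ve_0\in D(A^{1/4})$, \eqref{eq:H2} holds and $T>0$ is sufficiently small, depending on the solution.

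\begin{proposition}\label{prop:phase}
Every weak solution has the following properties.
\begin{enumerate}
\item In situation (S),
\begin{equation}\label{eq:wphi}
\sup_{(0,T)}t^{2\beta}N^2+\int_0^T(t^{2\beta}\Gamma^2+\Lambda^4)\,dt\le C.
\end{equation}
\item If \eqref{eq:H2} holds, then $\ph$ is bounded in $W^1_{18/5}(\Omega)$ near $t=0$.
\item Let $d=3$ and $t_0>0$. If $\nabla\mu\in L^{8/3}(t_0/2,t_0;L^2)$, or if \eqref{eq:K} holds, then $\ph$ is regular on a neighbourhood of $t_0$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:vel}
Every weak solution has the following properties.
\begin{enumerate}
\item In situation (S) it is strong on $(0,T]$, and for every $\eps>0$
\begin{equation}\label{eq:wv}
\sup_{(0,T)}t^{2\beta+\eps}\|\nabla\ve\|^2+\int_0^T\Big(t^{2\beta+\eps}\big(\|\ve\|_{2,2}^2+\|\dot\ve\|^2\big)+\|\ve\|_{2d}^4\Big)dt\le C_\eps.
\end{equation}
\item Let $d=3$, let $\ph$ be regular on a neighbourhood of $t_0>0$, and let $\ve\in L^q(t_0/2,t_0;L^r)$ with $q,r$ as in \eqref{eq:blowup}. Then the solution is strong on a neighbourhood of $t_0$.
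\end{enumerate}
\end{proposition}

For $d=2$ the proofs show that the constants in \eqref{eq:wphi} and \eqref{eq:wv} depend on the solution only through those in \eqref{eq:basic} and \eqref{eq:ell}.

\begin{proposition}\label{prop:diff}
Two weak solutions with the same data as in situation (S) coincide on $[0,T']$ for some $T'>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
By Proposition~\ref{prop:vel} every weak solution is strong on $(0,\infty)$. Hence $(\ve,\ph)\in C([0,\infty);L^2_\sigma\times H^1)$, and all times are good. If two weak solutions agree on $[0,t_0]$, their shifts by $t_0$ are therefore weak solutions with the same admissible data. By Proposition~\ref{prop:diff} they agree beyond $t_0$. This proves uniqueness.

Let a sequence of admissible data converge in $L^2\times H^1$ to admissible $(\ve_0,\ph_0)$, and let $(\ve_n,\ph_n,\mu_n)$ be the solutions. The initial energies converge, and \eqref{eq:basic}, \eqref{eq:ell}, \eqref{eq:wphi}, \eqref{eq:wv} hold uniformly. So a subsequence of $(\ve_n,\ph_n)$ converges in $C(I;L^2\times H^1)$ for every compact $I\subseteq(0,\infty)$. If $t_n\to0$, the equations and \eqref{eq:basic} show that every weak limit point of $(\ve_n,\ph_n)(t_n)$ has the form $(\ve_*,\ph_0)$ with $\Ps(\rho(\ph_0)(\ve_*-\ve_0))=0$. Thus $\ve_*=\ve_0$, and by \eqref{eq:energy} the convergence is strong. Hence the subsequence converges in $C([0,T];L^2\times H^1)$. Together with \eqref{eq:basic} and \eqref{eq:ell} this allows us to pass to the limit in the equations and in \eqref{eq:energy}. The limit is the unique weak solution, so the whole sequence converges.
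\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3d}]
Part 2 follows from Proposition~\ref{prop:phase}.3. For part 1, fix a weak solution and let $(0,T^*)$ be the largest interval of this form on which it is strong. Proposition~\ref{prop:vel}.1 gives $T^*>0$. Suppose that a second weak solution agrees with it on $[0,t_0]$, where $0\le t_0<T^*$. If $t_0>0$, then $\ve(t_0)\in V$, and $\ph(t_0)$ satisfies \eqref{eq:H2} by \eqref{eq:ell} and Fatou's lemma. Moreover, $t_0$ is good for both solutions, since the energy is continuous on $[0,t_0]$ and we can let $s\uparrow t_0$ in \eqref{eq:energy}. In any case Proposition~\ref{prop:diff} shows that the solutions agree beyond $t_0$. So they agree on $[0,T^*)$. If $T^*<\infty$ and \eqref{eq:blowup} failed, the solution would be strong on a neighbourhood of $T^*$ by Propositions~\ref{prop:phase}.3 and~\ref{prop:vel}.2. This contradicts the choice of $T^*$.
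\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Choose $1<\ell'<\ell$ with $\rho>0$ on $[-\ell,\ell]$. Add to $W$ a convex function in $C^2((-\ell,\ell))$ which vanishes on $[-\ell',\ell']$ and whose second derivative is $(\ell-|s|)^{-1}$ near $\pm\ell$. After rescaling $\ph$ by $\ell$, the two theorems apply to the modified problem. By Proposition~\ref{prop:phase}.2 its solution $\ph$ is continuous on $\ol\Omega\times[0,T]$ for small $T$. We decrease $T$ so that $|\ph|<\ell'$ there, and so that $T<T^*$ if $d=3$. Then we have a solution of the original problem. Any other solution with continuous phase field $\hat\ph$ solves the modified problem as long as $|\hat\ph|<\ell'$, and can be continued from any such time to a global weak solution of it. So it agrees with ours as long as $|\hat\ph|<\ell'$, and by continuity on all of $[0,T]$.
\end{proof}

\section{Regularity of $\ph$ and $\mu$}\label{sec:phase}

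This section uses only \eqref{eq:3}, \eqref{eq:4} and the bounds \eqref{eq:basic}. It therefore applies also to the Cahn-Hilliard equation without flow.

Fix $s>0$ outside a null set and write $N_s=N(s)$, $\Lambda_s=\Lambda(s)$. For $t\ge s$ put $\delta(t)=\ph(t)-\ph(s)$ and $\tilde\mu(t)=\mu(t)-\mu(s)$. Since $W''\ge-\theta$,
\[
E(t)-E(s)\ge(\mu(s),\delta)+\tfrac12\|\nabla\delta\|^2-\tfrac\theta2\|\delta\|^2 .
\]
With \eqref{eq:chain}, $\|\delta\|^2\le C\|\delta\|_*\|\nabla\delta\|$ and $\|\delta(t)\|_*^2\le C(t-s)\int_s^tN^2$ this gives
\begin{equation}\label{eq:conv0}
\tfrac14\|\nabla\delta(t)\|^2+\int_s^t(\je-\ph\ve,\nabla\mu)+(\mu(s),\delta(t))\le C(t-s)\int_s^tN^2 .
\end{equation}
By \eqref{eq:3} this is the same as
\begin{equation}\label{eq:conv}
\tfrac14\|\nabla\delta(t)\|^2+\int_s^t(\je-\ph\ve,\nabla\tilde\mu)\le C(t-s)\int_s^tN^2 .
\end{equation}
The integrand on the left is at least $\frac12N^2-CN_s^2$. Hence
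\begin{equation}\label{eq:crude}
\|\nabla\delta(t)\|^2+\int_s^tN^2\le C(t-s)N_s^2,\qquad\|\delta(t)\|_*\le C(t-s)N_s
\end{equation}
for small $t-s$. By \eqref{eq:basic} the same holds for all $t\ge s$.

For $0<h\le1$ we use the average
\[
\ol f(s)=\frac1h\int_s^\infty e^{-(t-s)/h}f(t)\,dt .
\]
It satisfies $\ol f{}'=(\ol f-f)/h$, and the average of $t\mapsto\int_s^tf$ is $h\ol f$. We define the following functions of $s$:
\[
Y_h=\ol{N^2},\qquad G_h^2=h^{-2}\,\ol{\|\nabla\delta\|^2},\qquad P_h^2=h^{-1}\,\ol{\|\nabla\tilde\mu\|^2},\qquad R_h^2=\ol{\big(1+\tfrac{t-s}h\big)\|\nabla\ve\|^2}.
\]
Then $\int_0^\infty R_h^2\le C$, and \eqref{eq:crude} gives
\begin{equation}\label{eq:crude2}
Y_h+h(G_h^2+P_h^2)\le CN_s^2 .
\end{equation}
By \eqref{eq:gradphi}, \eqref{eq:crude2} and Jensen's inequality, $\ol m$ is a $\Lambda_s$-coefficient and $\ol{\|\delta\|_{1,12}}\le C\Lambda_s^{1-d/12}$. By \eqref{eq:crude}, $\ol{\|\delta\|}\le Ch^{3/4}N_s=C(h\Lambda_s^4)^{3/4}\Lambda_s^{-d/2}$. We insert these bounds into $\|\delta\|_\infty\le C\|\delta\|^\vartheta\|\delta\|_{1,12}^{1-\vartheta}$, where $\vartheta=\frac{12-d}{12+5d}\ge\frac13$. Since also $|\delta|\le2$, we find
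\begin{equation}\label{eq:sup}
\ol{\|\delta\|_\infty}\le C(h\Lambda_s^4)^{1/4}.
\end{equation}

\begin{lemma}\label{lem:Y}
Let $\gamma=4/(6-d)$. There are $c,C>0$, independent of $h$, such that
\begin{equation}\label{eq:Y}
Y_h'+c(G_h^2+P_h^2)\le C(R_h^2+Y_h^\gamma)Y_h\qquad\text{on }(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
For small $c$, \eqref{eq:crude2} bounds the left-hand side by $(Y_h-\frac12N_s^2)/h$. This proves the claim if $N_s^2\ge2Y_h$ or if $hY_h^\gamma\ge\eps_0$, where $\eps_0>0$ will be fixed below. So we may assume $N_s^2\le2Y_h$ and $h\Lambda_s^4=hN_s^{2\gamma}\le C\eps_0$. We have
\[
2(\je,\nabla\tilde\mu)=N^2-N_s^2+\into m|\nabla\tilde\mu|^2-\into\big(m(\ph(t))-m(\ph(s))\big)|\nabla\mu(s)|^2 .
\]
Averaging \eqref{eq:conv} and dividing by $h^2/2$ therefore gives
\begin{equation}\label{eq:Y1}
Y_h'+c_1(G_h^2+P_h^2)\le\frac2h\,\ol{|(\ve\cdot\nabla\ph,\tilde\mu)|}+\frac Ch\into\ol{|\delta|}\,|\nabla\mu(s)|^2+CN_s^2
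\end{equation}
with some $c_1>0$.

The field $\ve(t)$ is orthogonal to both $\nabla W(\ph(t))$ and $\nabla W(\ph(s))$. Thus
\[
(\ve\cdot\nabla\ph,\tilde\mu)=(\nabla(\ve\cdot\nabla\ph),\nabla\delta)-(\ve\cdot\nabla\delta,W'(\ph(s))).
\]
By \eqref{eq:ell} and \eqref{eq:gradphi} this is at most $C\|\nabla\ve\|\|\nabla\delta\|(N_s+\|\nabla\tilde\mu\|)$ in modulus. In the second summand we use $\|\nabla\delta\|\le C(t-s)^{1/2}N_s$. So the first term on the right of \eqref{eq:Y1} is at most $CR_hN_s(G_h+P_h)$.

For the second term let $\nu\in H^1$ solve $(\ol m\nabla\nu,\nabla\chi)=(\ol\je,\nabla\chi)$ for all $\chi\in H^1$. Since $\ol\je-\ol m\nabla\mu(s)=\ol{m\nabla\tilde\mu}$, we have
\[
\|\nabla\nu-\nabla\mu(s)\|^2\le ChP_h^2,\qquad\|\nabla\nu\|\le CN_s .
\]
Moreover, $\di(\ol m\nabla\nu)=h^{-1}\ol\delta+\ol{\ve\cdot\nabla\ph}$. Hence \eqref{eq:neu3} applies to $\nu$ with $A_2\le CB$, where $B=G_h+(R_h+\Lambda_s^2)N_s$. Using \eqref{eq:sup} and $\ol{\|\delta\|}\le Ch(N_sG_h)^{1/2}$ we obtain
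\begin{align*}
\frac1h\into\ol{|\delta|}\,|\nabla\mu(s)|^2&\le C\,\ol{\|\delta\|_\infty}\,P_h^2+\frac2h\,\ol{\|\delta\|}\,\|\nabla\nu\|_4^2\le C\eps_0^{1/4}P_h^2+CN_s^{\frac52-\frac d4}B^{\frac12+\frac d4}\\
&\le C\eps_0^{1/4}P_h^2+\eps_0B^2+C_{\eps_0}\Lambda_s^4N_s^2 .
\end{align*}
For small $\eps_0$ all terms with $G_h$ and $P_h$ can be absorbed, and \eqref{eq:Y} follows.
\end{proof}

As $h\to0$ we have $Y_h\to N^2$ in $L^1_{\rm loc}$. Also $\|\nabla\partial_s\ol\ph\|\le G_h$. Hence \eqref{eq:Y}, \eqref{eq:crude2} and comparison for ordinary differential inequalities give a constant $c_*>0$ such that, for almost every $s$,
\begin{equation}\label{eq:local}
\sup_IN^2+\int_I\Gamma^2\le CN_s^2,\qquad\text{where }I=(s,s+c_*\Lambda_s^{-4}).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:phase}]
\emph{Part 1 for $d=2$.} Here $\gamma=1$, $\Lambda^4=N^2$ and $\int_0^T(R_h^2+Y_h)\le C$. We multiply \eqref{eq:Y} by $s$ and apply Gronwall's lemma. This gives
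\begin{equation}\label{eq:P}
\sup_{(0,T)}sY_h+\int_0^Ts(G_h^2+P_h^2)\,ds\le C,
\end{equation}
and \eqref{eq:wphi} follows as $h\to0$.

\emph{Part 1 for $d=3$, and part 2.} Let \eqref{eq:H2} hold and $d\in\{2,3\}$. Then \eqref{eq:conv0} is valid for $s=0$ with $\mu(0)=-\Delta\ph_0+W'(\ph_0)\in L^2$. Let $\lambda_i$ be the positive eigenvalues of the Neumann Laplacian and $\hat\mu_i$ the corresponding coefficients of $\mu(0)$. Then
\[
|(\mu(0),\delta)|\le C\omega(t)\big(\|\nabla\delta\|^2+t^{-1}\|\delta\|_*^2\big)^{1/2},\qquad\text{where }\omega(t)^2=t+\sum_i\frac{t\lambda_i}{1+t\lambda_i^2}\hat\mu_i^2 .
\]
Note that $\omega^2\le Ct^{1/2}$ on $(0,1)$ and $\int_0^1t^{-3/2}\omega^2dt<\infty$. For small $t$, \eqref{eq:conv0} yields
\[
\|\nabla\delta(t)\|^2+\int_0^tN^2\le C\omega(t)^2 .
\]
Choose $s\in(t/4,t/2)$ with $N_s^2\le C\omega(t)^2/t\le Ct^{-1/2}$. Then $c_*\Lambda_s^{-4}\ge ct^{2/3}>t$ for small $t$, and by \eqref{eq:local}
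\[
\sup_{(t/2,t)}N^2+\int_{t/2}^t\Gamma^2\le C\omega(t)^2/t .
\]
Thus $N\le Ct^{-1/4}$ and $\Lambda^4\le Ct^{-2/3}$. Multiplying the last display by $t^{-1/2}$ and integrating, we see that $t^{1/2}\Gamma^2$ is integrable near $0$. This proves \eqref{eq:wphi} for $d=3$. Finally, for $\delta=\ph(t)-\ph_0$, \eqref{eq:ell} gives
\[
\|\nabla\delta\|_{18/5}\le C\|\nabla\delta\|^{1/3}\|\delta\|_{2,2}^{2/3}\le Ct^{1/12}t^{-1/12}=C .
\]

\emph{Part 3.} Suppose that $\ph$ is not regular on any neighbourhood of $t_0$. For $s<t_0$ write $h=t_0-s$. By \eqref{eq:local}, $N_s^{8/3}=\Lambda_s^4\ge c_*/h$. So $\nabla\mu\notin L^{8/3}(t_0/2,t_0;L^2)$. It remains to derive a contradiction from \eqref{eq:K}. For $0<\eps<1$ put
\[
F(s)=\int_s^{t_0}(\je,\nabla\mu),\qquad\mathbf x(s)=\int_s^{t_0}\je,\qquad X=\big(\|\mathbf x\|^2+\eps^{-2}h^2\big)^{1/2},\qquad\mathbf e=\mathbf x/X .
\]
For small $h$ we have $F\ge ch^{1/4}$ and $\|\nabla\mu(s)\|\ge ch^{-3/8}$. Inequality \eqref{eq:conv} with $t=t_0$ gives
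\[
F\le(\nabla\mu(s),\mathbf x)+Ch\|\nabla\mu(s)\|+C(hF)^{1/2}+Ch(F+h),
\]
and the last two terms are $o(F)$. Hence, at times $s$ close to $t_0$,
\begin{equation}\label{eq:FX}
(1-\eps)\frac FX\le(\nabla\mu,\mathbf e)+C\eps\|\nabla\mu\|,\qquad-X'\le(\je,\mathbf e)+\eps^{-1}\le(\je,\mathbf e)+\eps\|\nabla\mu\|.
\end{equation}
Let $m_*$ be the geometric mean of the maximum and the minimum of $m$ on $[-1,1]$. Since $\|\mathbf e\|\le1$, we have the Kantorovich-type bound
\[
(\nabla\mu,\mathbf e)(\je,\mathbf e)\le\frac{((m_*+m)\nabla\mu,\mathbf e)^2}{4m_*}\le\into\frac{(m_*+m)^2}{4m_*m}\,m|\nabla\mu|^2\le\frac{(1+\sqrt K)^2}{4\sqrt K}\,(-F').
\]
Condition \eqref{eq:K} means $\sqrt K<4+\sqrt{15}$, that is, $(1+\sqrt K)^2/(4\sqrt K)<5/2$. Where $X'<0$ we multiply the two inequalities in \eqref{eq:FX}. For $\eps$ small and fixed we obtain $\lambda\in(\frac25,1)$ with
\[
-\lambda X'/X\le-F'/F\qquad\text{for $s$ close to $t_0$}.
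\]
Where $X'\ge0$ this is trivial. So $F/X^\lambda$ is non-increasing, and $F\le CX^\lambda\le C(hF)^{\lambda/2}$. Thus $F\le Ch^{\lambda/(2-\lambda)}$ with $\lambda/(2-\lambda)>\frac14$, which contradicts $F\ge ch^{1/4}$.
\end{proof}

\section{Regularity of $\ve$}\label{sec:vel}

Given $\Me\in L^2(\Omega)^d$ and $\tau>0$, define $\we\in V$ by
\begin{equation}\label{eq:resolvent}
(\rho\we,\ze)+\tau a(\we,\ze)=(\Me,\ze)\qquad\text{for all }\ze\in V,
\end{equation}
and define $\re$ by $\Me=\rho(\we+\tau\re)$. Then $\rho\re=-\di(2\eta D\we)+\nabla\pi$ for some $\pi$. We put
\[
\cN=(\Me,\we)=(\rho\we,\we)+\tau a(\we,\we),\qquad S=\|\re\|+\|\we\|_{2,2}+\|\nabla\pi\| .
\]
The next lemma shows that $\cN$ is almost unaffected by transport along $\ue$. It is used here and again in Section~\ref{sec:diff}.

\begin{lemma}\label{lem:N}
Let $\ph$ be regular on a compact interval $I$, let $\tau\in C^1(I)$ be positive, and let $\Me\in L^\infty(I;L^2)$ with $\partial_t\Me\in L^1(I;V')$. Let $2<k\le3$ if $d=2$, and $k=3$ if $d=3$. Then $\cN$ is absolutely continuous and
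\begin{gather}
\tfrac12\cN'+\tfrac12\tau'a(\we,\we)=\langle\partial_t\Me,\we\rangle-(\Me,\ue\cdot\nabla\we)+\tau\cC,\label{eq:N}\\
|\cC|\le C\big(\||\ve||\nabla\we|\|+\Gamma\|\we\|_k\big)S,\label{eq:C}
\end{gather}
where $C$ does not depend on $I$, $\tau$ or $\Me$.
\end{lemma}

\begin{proof}
We have $\we\in C(I;V)$, and $\we\in L^\infty(I;H^2)$ by Lemma~\ref{lem:stokes}. If $\mathcal B_t$ denotes the bilinear form on the left of \eqref{eq:resolvent}, then
\[
\cN(t')-\cN(t)=(\Me(t')-\Me(t),\we(t')+\we(t))-(\mathcal B_{t'}-\mathcal B_t)(\we(t'),\we(t)).
\]
Since $\partial_t\ph\in L^2(I;L^2)$, the difference quotients converge in $L^1$, and
\[
\tfrac12\cN'+\tfrac12\tau'a(\we,\we)=\langle\partial_t\Me,\we\rangle-\frac12\into\partial_t\rho|\we|^2-\tau\into\partial_t\eta|D\we|^2 .
\]
By \eqref{eq:material}, $\frac12\into\partial_t\rho|\we|^2=(\rho\we,\ue\cdot\nabla\we)$. Also $\partial_t\eta=\eta'(\ph)\di\je-\ve\cdot\nabla\eta$. So \eqref{eq:N} holds with
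\[
\cC=(\rho\re,\ve\cdot\nabla\we)-\into\eta\,\ve\cdot\nabla|D\we|^2-\into\eta'(\ph)\di\je\,|D\we|^2+(\rho\re,\be\cdot\nabla\we).
\]
The first two terms are bounded by $C\||\ve||\nabla\we|\|S$. Since $\be$ is tangential and $\we$ vanishes on $\partial\Omega$, we have $\be\cdot\nabla\we\in H^1_0$. Moreover,
\[
\be\cdot\nabla\we-\we\cdot\nabla\be+\we\di\be=\partial_l(b_l\we-w_l\be)\in L^2_\sigma .
\]
Therefore
\[
(\rho\re,\be\cdot\nabla\we)=\into2\eta D\we:(\partial_l\we\otimes\nabla b_l)-\into\di(\eta\be)|D\we|^2+(\nabla\pi,\we\cdot\nabla\be-\we\di\be).
\]
So the last two terms of $\cC$ are bounded by $C\into\cH(|\nabla\we|^2+|\we||\nabla\pi|)$. Let $\frac1p=\frac12-\frac1k$. Then $\|\cH\|_p\le C\Gamma$ by \eqref{eq:H}, and $\|\nabla\we\|_{2p'}^2\le C\|\we\|_k\|\we\|_{2,2}$. This proves \eqref{eq:C}.
\end{proof}

In the rest of this section $\Me=\rho\ve$ and $\tau$ is constant, so that $\ve=\we+\tau\re$. We consider
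\[
e_\tau:=\tau^{-1}\big((\rho\ve,\ve)-\cN\big)=\tau(\rho\re,\re)+a(\we,\we)=\min_{\ze\in V}\Big\{\frac1\tau\into\rho|\ve-\ze|^2+a(\ze,\ze)\Big\}.
\]
On an interval where $\ph$ is regular we have $|\ve||\ue|\in L^1(I;L^2)$. So Lemma~\ref{lem:N} applies, and \eqref{eq:1} gives $\frac12\cN'=-a(\ve,\we)-(\ph\nabla\mu,\we)+\tau\cC$. We subtract this from \eqref{eq:kinetic}. For good $s$ and $t\geq s$ in the interval we obtain
\[
e_\tau(t)\le\Phi(t):=e_\tau(s)-2\int_s^t\big(a(\ve,\re)+(\ph\nabla\mu,\re)+\cC\big).
\]
The function $\Phi$ is absolutely continuous and $\Phi(s)\le C\|\nabla\ve(s)\|^2$. As $a(\ve,\re)=(\rho\re,\re)+\tau a(\re,\re)$,
\begin{equation}\label{eq:Phi}
\Phi'+c(\|\re\|^2+\tau\|\nabla\re\|^2)\le C\big(N+\||\ve||\nabla\we|\|+\Gamma\|\we\|_k\big)S .
\end{equation}
Note that $\|\ve-\we\|^2\le C\tau\Phi$. Hence bounds for $\sup\Phi$ and $\int S^2$ which are uniform as $\tau\to0$ give the same bounds for $\sup\|\nabla\ve\|^2$ and $\int\|\ve\|_{2,2}^2$.

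\begin{proof}[Proof of Proposition~\ref{prop:vel}]
We postpone all statements on time derivatives to Step~5.

\emph{Step 1: $d=2$.} By \eqref{eq:basic}, $\int_0^T\|\ve\|_4^4\le C$. Let $0<\eps\le\frac12$ and $k=2+2\eps$. We have $\|\we\|\le C$, $\||\ve||\nabla\we|\|\le C\|\ve\|_4\Phi^{1/4}S^{1/2}$ and, by Lemma~\ref{lem:stokes}, $S^2\le C(\|\re\|^2+N^2\Phi)$. So \eqref{eq:Phi} gives
\[
\Phi'+cS^2\le C(\|\ve\|_4^4+N^2)(1+\Phi)+C\Gamma^2\Phi^{\eps/(1+\eps)}.
\]
Given $t_1\le T$, choose a good $s\in(t_1/4,t_1/2)$ with $t_1\|\nabla\ve(s)\|^2\le C$. On $[s,t_1]$ the function $\xi=t_1^{1+\eps}\Phi$ satisfies
\[
\xi'+ct_1^{1+\eps}S^2\le C(\|\ve\|_4^4+N^2+t_1\Gamma^2)(1+\xi).
\]
By \eqref{eq:wphi} and Gronwall's lemma, $\sup\xi+t_1^{1+\eps}\int_s^{t_1}S^2\le C$. We let $\tau\to0$. Since $\eps$ is arbitrary, we can sum over $t_1=2^{-n}T$ and obtain the bounds for $\nabla\ve$ and $\|\ve\|_{2,2}$ in \eqref{eq:wv}.

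\emph{Step 2: $d=3$, continuation.} On an interval where $\ph$ is bounded in $W^1_{18/5}$, Lemma~\ref{lem:stokes} gives $S\le C\|\re\|$. From $\|\nabla\ve\|\le C\Phi^{1/2}+\tau\|\nabla\re\|$ and $\tau\|\re\|^2\le C\Phi$ we get
\[
\|\ve\|_6\|\nabla\we\|_3\|\re\|\le C\Phi^{3/4}\|\re\|^{3/2}+C(\tau^{1/2}\Phi)^{1/2}\,\tau^{1/2}\|\nabla\re\|\|\re\| .
\]
So there is $\eps_1\in(0,1]$ such that
\begin{equation}\label{eq:Phi3}
\Phi'+c(\|\re\|^2+\tau\|\nabla\re\|^2)\le C\Phi^3+C\Gamma(1+\|\we\|_3)\|\re\|\qquad\text{as long as }\tau^{1/2}\Phi\le\eps_1 .
\end{equation}
Under the hypotheses of part 2 we first use $\||\ve||\nabla\we|\|\le C\|\ve\|_r\|\nabla\we\|^{1-3/r}S^{3/r}$ in \eqref{eq:Phi}. This gives $\Phi'\le C(\|\ve\|_r^q+\Gamma^2)(1+\Phi)$, so $\|\nabla\ve\|$ is bounded on a left neighbourhood of $t_0$. Now we start again from a good $s<t_0$ close to $t_0$. By \eqref{eq:Phi3}, $\Phi'+cS^2\le C(\Phi^2+\Gamma^2)(1+\Phi)$. For small $\tau$ this bounds $\Phi$ and $\int S^2$ on a fixed neighbourhood of $t_0$. So $\ve\in L^\infty(V)\cap L^2(H^2)$ there.

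\emph{Step 3: $d=3$, times $t\le\tau$.} Let $T$ be such that the conclusions of Proposition~\ref{prop:phase}.1--2 hold on $[0,T]$. For fixed $\tau$ the quantity $S$ is bounded, $\Gamma\in L^1(0,T)$, and $e_\tau(t)\to e_\tau(0)$ as $t\to0$. So we may take $s=0$ in the definition of $\Phi$.

Let $\lambda_i$ now be the eigenvalues of $A$ and $\hat v_i$ the coefficients of $\ve$. The minimum defining $e_\tau$ is comparable to $\sum_i\lambda_i(1+\tau\lambda_i)^{-1}\hat v_i^2$. With $\tau_n=2^{-n}$, $n\ge0$, it follows that
\[
X^0:=1+\sum_n\tau_n^{1/2}(e_{\tau_n}(0)+1)\le C(1+\|A^{1/4}\ve_0\|^2)<\infty .
\]
Let $Q_n$ be the spectral projection for $\lambda_i\le\tau_n^{-1}$. We write $\we=Q_n\ve+Q_n(\we-\ve)+(1-Q_n)\we$ and use $D(A^{1/4})\hookrightarrow L^3$. This gives
\begin{equation}\label{eq:L3}
\|\we\|_3^2\le C\Big(1+\sum_{l<n}\tau_l^{1/2}e_{\tau_l}+\tau_n^{1/2}e_\tau\Big)\qquad\text{for }\tau\le\tau_n .
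\end{equation}
For $\tau_n\le T$ put $c_n=\tau_n^{1/2}e_{\tau_n}(0)+\tau_n^{-1/2}(\int_0^{\tau_n}\Gamma)^2$. Since $(\int_0^\tau\Gamma)^2\le4\tau^{1/4}\int_0^\tau t^{3/4}\Gamma^2$, \eqref{eq:wphi} shows that $\sum c_n<\infty$. For $T_0\in(0,T]$ to be chosen, let
\[
x_n=\sup\{\tau_n^{1/2}e_{\tau_n}(t):0\le t\le\min(\tau_n,T_0)\},\qquad X_n=1+\sum_{l<n}x_l .
\]
Take $\tau=\tau_n$, $s=0$ and $\xi=\tau^{1/2}\Phi$ on $[0,\min(\tau_n,T_0)]$. As long as $\xi\le\eps_1$, \eqref{eq:Phi3} and \eqref{eq:L3} give
\[
\xi'+c\tau^{3/2}\|\nabla\re\|^2\le C\tau^{-1}\xi+C\tau^{-1/4}\Gamma X_n^{1/2}\xi^{1/2}.
\]
Hence there is $C_1\ge1$, independent of $n$ and $T_0$, such that on the whole interval
\begin{equation}\label{eq:induction}
\xi+\tau^{3/2}\int_0^t\|\nabla\re\|^2\le C_1c_nX_n,\qquad\text{provided that }C_1c_nX_n<\eps_1 .
\end{equation}
In this case $X_{n+1}\le(1+C_1c_n)X_n$. Choose $n_0$ such that $\tau_{n_0}\le T$, $\prod_{n\ge n_0}(1+C_1c_n)\le2$, and $2C_1c_nX^0<\eps_1$ for $n\ge n_0$. Then choose $T_0\le\tau_{n_0}$ so small that $X_{n_0}\le X^0$. By induction $X_n\le2X^0$ for all $n$. Since $\ve=\we+\tau\re$, \eqref{eq:induction} now gives
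\begin{equation}\label{eq:dyadic}
\tau_n^{-1/2}\int_0^{\tau_n}\|\nabla\ve\|^2\le Cc_n\qquad\text{for }\tau_n\le T_0 .
\end{equation}
In particular, $t^{-1/2}\|\nabla\ve\|^2$ is integrable near $0$.

\emph{Step 4: $d=3$, the limit $\tau\to0$.} By \eqref{eq:dyadic} there is a good $s\in(\tau_n/4,\tau_n/2)$ with $\tau_n^{1/2}\|\nabla\ve(s)\|^2\le Cc_n$. For $\tau\le\tau_n$ let $\xi=\tau_n^{1/2}\Phi$ on $[s,\tau_n]$. As long as $\xi\le\eps_1$, we have $\|\we\|_3\le C$ by \eqref{eq:L3}, and \eqref{eq:Phi3} gives
\[
\xi'+c\tau_n^{1/2}S^2\le C\tau_n^{-1}\xi+C\tau_n^{1/2}\Gamma^2 .
\]
Thus $\xi+\tau_n^{1/2}\int S^2\le C(c_n+\int_s^{\tau_n}t^{1/2}\Gamma^2)$. The right-hand side is summable in $n$. In particular it is less than $\eps_1$ for large $n$, so the bound holds on all of $[s,\tau_n]$. We let $\tau\to0$, sum over $n$ and decrease $T$. Then $t^{1/2}\|\nabla\ve\|^2+\|\ve\|_3\le C$ on $(0,T)$ and $\int_0^Tt^{1/2}\|\ve\|_{2,2}^2<\infty$. Also $\|\ve\|_6^4\le Ct^{-1/2}\|\nabla\ve\|^2$ is integrable.

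\emph{Step 5: time derivatives.} Let $\ph$ be regular on $I$ and $\ve\in L^\infty(I;V)\cap L^2(I;H^2)$. Then $\partial_t\Ps(\rho\ve)\in L^2(I;L^2)$ by \eqref{eq:1} and \eqref{eq:H}. We test the identity
\[
\Ps\big(\rho(t')(\ve(t')-\ve(t))\big)=\big[\Ps(\rho\ve)\big]_t^{t'}-\Ps\big((\rho(t')-\rho(t))\ve(t)\big)
\]
with $\ve(t')-\ve(t)$ and find $\partial_t\ve\in L^2(I;L^2)$. So the solution is strong on $I$. Next we test \eqref{eq:material} with $\dot\ve-\ve\cdot\nabla\ue+\ve\di\ue=\partial_t\ve+\partial_l(u_l\ve-v_l\ue)\in L^2_\sigma$. With \eqref{eq:product} and \eqref{eq:H} this gives
\[
\|\dot\ve\|\le C\big(\|\ve\|_{2,2}+(\Lambda+\|\ve\|_{2d}^2)\|\nabla\ve\|+N+\Gamma\|\ve\|_k\big).
\]
Here $t^\eps\|\ve\|_k^2\le C$, with $k=2+2\eps$ for $d=2$ and $k=3$ for $d=3$. This completes \eqref{eq:wv}.
\end{proof}

\section{Estimate of the Difference of Two Solutions}\label{sec:diff}

We now prove Proposition~\ref{prop:diff}. Let $(\ve_i,\ph_i,\mu_i)$, $i=1,2$, be weak solutions with the same data which satisfy \eqref{eq:wphi} and \eqref{eq:wv} for some $T\le1$. We write
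\[
\ve=\ve_1-\ve_2,\qquad\ph=\ph_1-\ph_2,\qquad\mu=\mu_1-\mu_2 .
\]
Other quantities carry the index of their solution, and $N,\Lambda,\Gamma,\cH$ stand for the sums over both solutions. By \eqref{eq:wphi} and \eqref{eq:gradphi},
\begin{equation}\label{eq:scale}
\Lambda\le Ct^{-1/4},\qquad\|\nabla\ph_i\|_{2d}\le Ct^{-1/8}.
\end{equation}
Let $\psi$ be the solution with mean zero of $-\di(m_1\nabla\psi)=\ph$, $\partial_n\psi=0$, and put
\[
y=\into m_1|\nabla\psi|^2,\qquad\Ze=\kappa m_1\nabla\psi,\qquad\Me=\rho_1\ve+\Ze\cdot\nabla\ve_2 .
\]
Then $y$ is comparable to $\|\ph\|_*^2$, $\di\Ze=\rho_2-\rho_1$ and $\Ze\cdot n=0$. On compact $I\subseteq(0,T]$ we have $\nabla\psi,\Ze\in L^\infty(I;W^1_6)$ by Lemma~\ref{lem:neumann}. Difference quotients in the equation for $\psi$ show that $\nabla\psi,\Ze\in H^1(I;L^2)$.

\begin{lemma}\label{lem:y}
On $(0,T)$ we have
\begin{equation}\label{eq:y}
y'+\|\nabla\ph\|^2\le C\Lambda^4y+C\|\ve\|y^{1/2},\qquad y(t)+\int_0^t\|\nabla\ph\|^2\le Ct^2 .
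\end{equation}
\end{lemma}

\begin{proof}
We test
\begin{equation}\label{eq:dphi}
\partial_t\ph=\di\big(m_1\nabla\mu+(m_1-m_2)\nabla\mu_2-\ph\ve_2-\ph_1\ve\big)
\end{equation}
with $\psi$ and obtain
\[
\tfrac12y'+(\mu,\ph)=(\ph_1\ve,\nabla\psi)+(\ph\ve_2-(m_1-m_2)\nabla\mu_2,\nabla\psi)-\tfrac12\big(\partial_t\ph_1,m'(\ph_1)|\nabla\psi|^2\big).
\]
Here $(\mu,\ph)\ge\frac34\|\nabla\ph\|^2-Cy$. We use $\|\partial_t\ph_1\|_*\le CN$ and Lemma~\ref{lem:neumann} with $A_2=\|\nabla\ph\|+\Lambda^2\|\nabla\psi\|$. The last two terms are then at most
\[
CN\|\nabla\psi\|_\infty\big(\|\ph\|+\|\nabla\psi\|_{1,2}+\||\nabla\ph_1|\nabla\psi\|\big)\le CNy^{\frac34-\frac d8}A_2^{\frac12+\frac d4}\le\tfrac14\|\nabla\ph\|^2+C\Lambda^4y .
\]
This is the first inequality. The second follows from it, since $y(0)=0$, $\Lambda^4\in L^1(0,T)$ and $\|\ve\|\le C$.
\end{proof}

For $d=2$ we also need that $\be_1-\be_2$ is slightly less singular at $t=0$ than the bound for each $\be_i$ allows.

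\begin{lemma}\label{lem:b}
If $d=2$, then $\int_t^{2t}\|\be_1-\be_2\|_\infty^2\le Ct^{-1/2+1/15}$ for $2t\le T$.
\end{lemma}

\begin{proof}
We use the averages of Section~\ref{sec:phase} with $h=t^{4/3}$, at times $s\in(t,2t)$. By \eqref{eq:y} and the boundedness of $\ph$ we have $\|\ph(t')\|_*\le Ct'$ for all $t'>0$. So
\[
\|\ol{\partial_t\ph}\|_*=h^{-1}\|\ol\ph-\ph(s)\|_*\le Ct^{-1/3}.
\]
By \eqref{eq:3}, \eqref{eq:sup} and \eqref{eq:scale},
\[
\|\ol{\partial_t\ph_i}-\partial_t\ph_i(s)\|_*\le\|\ol{\je_i}-\je_i(s)\|+C\le C\big(h^{1/2}P_{h,i}+(h/t)^{1/4}N+1\big).
\]
With \eqref{eq:P} this gives $\int_t^{2t}\|\partial_t\ph\|_*^2\le Ct^{1/6}$. Next, $\|\ph\|\le Ct^{1/2}$ and $\|\ph\|_{2,2}\le Ct^{-1/4}$ on $(t,2t)$, so $\|\ph\|_\infty\le Ct^{1/8}$ by Agmon's inequality. Testing \eqref{eq:dphi} with $\mu$ we get
\[
\|\be_1-\be_2\|\le C(\|\nabla\mu\|+\|\ph\|_\infty N)\le C(\|\partial_t\ph\|_*+t^{1/8}N+1).
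\]
Hence $\int_t^{2t}\|\be_1-\be_2\|^2\le Ct^{1/6}$. By \eqref{eq:H} and \eqref{eq:wphi}, $\int_t^{2t}\|\be_i\|_{1,6}^2\le Ct^{-5/6}$. The claim follows from $\|X\|_\infty\le C\|X\|^{2/5}\|X\|_{1,6}^{3/5}$.
\end{proof}

For $\mathbf X\in L^2(\Omega)^d$ let $\Pi\mathbf X$ be the unique element of $L^2_\sigma$ of the form $\mathbf X-m_1\nabla\chi$. From now on $p=2d/(d-1)$, so that $\sigma_p=\frac12$ and $\frac1p+\frac1{2d}=\frac12$. We claim that
\begin{equation}\label{eq:Pi}
\|\Pi\mathbf X\|\le C\|\mathbf X\|,\qquad\|\Pi\mathbf X\|_p\le C(\|\mathbf X\|_p+t^{-1/8}\|\mathbf X\|).
\end{equation}
Indeed, let $\mathbf Y=\Ps(\mathbf X/m_1)$. Then $\Pi\mathbf X=m_1(\mathbf Y-\nabla\chi)$, where $\di(m_1\nabla\chi)=\mathbf Y\cdot\nabla m_1$, $\partial_n\chi=0$ and $\|\nabla\chi\|\le C\|\mathbf X\|$. Since $\Ps$ is bounded in $L^p$, \eqref{eq:neu1} and \eqref{eq:scale} give $\|\nabla\chi\|_{1,2}\le C(t^{-1/8}\|\mathbf X\|_p+t^{-1/4}\|\mathbf X\|)$. Now \eqref{eq:Pi} follows from $\|\nabla\chi\|_p^2\le C\|\nabla\chi\|\|\nabla\chi\|_{1,2}$.

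The point of the next lemma is that $\mu=\mu_1-\mu_2$ has to be estimated only through $\ue_1-\ue_2$, in a term which already contains the factor $\Ze$.

\begin{lemma}\label{lem:M}
We have $\partial_t\Me\in L^1(I;V')$ for compact $I\subseteq(0,T]$, and for $\ze\in V$
\begin{equation}\label{eq:M}
\langle\partial_t\Me,\ze\rangle-(\Me,\ue_1\cdot\nabla\ze)+a_1(\ve,\ze)=\big(\ve_2,\Pi(\Me+\Ge)\cdot\nabla\ze\big)-(\Be,\Ze\cdot\nabla\ze)+(\Sigma,\nabla\ze),
\end{equation}
where
\begin{align*}
\Be&=\partial_t\ve_2+\ue_1\cdot\nabla\ve_2=\dot\ve_2+(\ue_1-\ue_2)\cdot\nabla\ve_2,\\
\Sigma&=\nabla\ph_1\otimes\nabla\ph+\nabla\ph\otimes\nabla\ph_2-2(\eta_1-\eta_2)D\ve_2,\\
\Ge&=\kappa\big(\ph\ve_2-(m_1-m_2)\nabla\mu_2-\partial_tm_1\nabla\psi\big)-\Le-\Ze\cdot\nabla\ve_2,\qquad\Le=\partial_l(u_{1,l}\Ze-Z_l\ue_1).
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathcal T\mathbf X=\partial_t\mathbf X+\partial_l(u_{1,l}\mathbf X)$. The product rule gives
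\[
\mathcal T(\Ze\cdot\nabla\ve_2)=(\partial_t\Ze+\Le)\cdot\nabla\ve_2-(\di\Ze)\partial_t\ve_2+\partial_l(Z_l\Be).
\]
This holds for arbitrary smooth fields. By approximation it holds in the sense of distributions for ours, since $\Ze\in L^\infty(I;W^1_6)\cap H^1(I;L^2)$, $\ue_1\in L^2(I;W^1_6)$ and $\ve_2$ is strong. By the continuity equation in \eqref{eq:material},
\begin{align*}
\rho_1\dot\ve_1-\rho_2\dot\ve_2&=\mathcal T(\rho_1\ve)-(\di\Ze)\partial_t\ve_2+(\rho_1\ue_1-\rho_2\ue_2)\cdot\nabla\ve_2\\
&=\mathcal T\Me+\Ue\cdot\nabla\ve_2-\partial_l(Z_l\Be),
\end{align*}
where $\Ue=\rho_1\ue_1-\rho_2\ue_2-\partial_t\Ze-\Le$. For $\chi\in C^\infty(\ol\Omega)$, both $(\rho_1\ue_1-\rho_2\ue_2,\nabla\chi)$ and $(\partial_t\Ze,\nabla\chi)$ equal $\frac d{dt}(\rho_1-\rho_2,\chi)$. Also $(\Le,\nabla\chi)=0$, because $\Le$ is the divergence of a skew tensor and $\ue_1,\Ze$ are tangential. So $\Ue\in L^2_\sigma$. On the other hand, inserting the definitions gives
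\[
\Ue=\Me+\Ge-\kappa m_1\nabla(\mu+\partial_t\psi).
\]
Hence $\Ue=\Pi(\Me+\Ge)$. We subtract the two momentum equations and use $-(\Ue\cdot\nabla\ve_2,\ze)=(\ve_2,\Ue\cdot\nabla\ze)$. This gives \eqref{eq:M}. All terms other than $\partial_t\Me$ belong to $L^1(I;V')$, and therefore so does $\partial_t\Me$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diff}]
Let $\eps\in(0,\frac14)$, to be fixed at the end. We take $\tau=t^{1+\eps}$, $k=2+2\eps$ if $d=2$, and $\tau=t$, $k=3$ if $d=3$. In both cases $\tau^{1-\sigma_k}=t^{2\beta}$. Define $\we,\re,\cN,S$ from $\Me$ as in \eqref{eq:resolvent}, with the coefficients of the first solution, and set
\[
\cE=\cN+t^{\eps-2}y,\qquad\cD=\|\nabla\we\|^2+\tau\|\re\|^2+t^{\eps-2}\|\nabla\ph\|^2 .
\]
By Lemma~\ref{lem:stokes} and \eqref{eq:scale},
\begin{equation}\label{eq:ED}
\|\we\|^2+\tau\|\nabla\we\|^2\le C\cE,\qquad\tau S^2\le C\cD .
\end{equation}
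Since $\rho_1\ve=\rho_1\we+\tau\rho_1\re-\Ze\cdot\nabla\ve_2$, we have
\[
a_1(\ve,\we)=(\rho_1\re,\ve)=a_1(\we,\we)+\tau(\rho_1\re,\re)-(\re,\Ze\cdot\nabla\ve_2).
\]
We combine Lemmas~\ref{lem:N}, \ref{lem:M} and~\ref{lem:y}. The derivatives of $\tau$ and $t^{\eps-2}$ have a favourable sign. Thus
\begin{equation}\label{eq:main}
\cE'+c\cD\le C\Lambda^4\cE+C(I_1+\dots+I_6),
\end{equation}
where
\begin{align*}
I_1&=\tau|\cC|,&I_2&=|(\ve_2,\Pi\Me\cdot\nabla\we)|,&I_3&=|(\ve_2,\Pi\Ge\cdot\nabla\we)|,\\
I_4&=|(\re,\Ze\cdot\nabla\ve_2)|+|(\Be,\Ze\cdot\nabla\we)|,&I_5&=|(\Sigma,\nabla\we)|,&I_6&=t^{\eps/2-1}\|\ve\|\cE^{1/2}.
\end{align*}

\emph{Step 1: bounds for the factors.} All $I_j$ vanish where $\cE=0$, so we assume $\cE>0$. Let
\[
g=1+t^{\beta+\frac12}\Big(\Gamma+\sum_i(\|\ve_i\|_{2,2}+\|\dot\ve_i\|)\Big)+t^{\frac34-\frac1{30}}\|\be_1-\be_2\|_\infty,\qquad\Theta=g+(t\cD/\cE)^{1/2},
\]
where the last term of $g$ is omitted if $d=3$. By \eqref{eq:wphi}, \eqref{eq:wv} and Lemma~\ref{lem:b},
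\begin{equation}\label{eq:g}
\int_0^Tt^{\eps-1}g^2\,dt<\infty .
\end{equation}
We write $X\preceq Y$ if $X\le C_\eps t^{-c_0\eps}Y$ with an absolute constant $c_0$. Let $l\in\{2,p\}$ and $\sigma=1+\sigma_l\in\{1,\frac32\}$. From \eqref{eq:wphi}, \eqref{eq:wv}, \eqref{eq:H} and interpolation we get
\begin{gather*}
N+\|\nabla\ve_i\|\preceq t^{-\beta},\qquad\|\dot\ve_i\|\preceq t^{-\beta-\frac12}\Theta,\qquad\|\ve_i\|_{2d}\preceq t^{-\frac14},\qquad\|\ve_i\|_\infty\preceq t^{-\frac12}\Theta^{\frac12},\\
\|\ve_i\|_\infty+\|\nabla\mu_i\|_\infty\preceq t^{-\beta-\frac d8}\Theta^{\frac d4},\qquad\|\cH\|_l+\|\partial_t\ph_1\|_l+\|\nabla\ve_i\|_l\preceq t^{-\beta-\frac\sigma4}\Theta^{\frac\sigma2},\\
\|\ue_1-\ue_2\|_\infty\preceq t^{-\frac12-\frac d8+\frac1{30}}\Theta .
\end{gather*}
The last bound uses the definition of $g$ if $d=2$, and follows from the preceding line if $d=3$. Lemma~\ref{lem:neumann} applies to $\psi$ with $A_0\preceq t\cE^{1/2}$ and $A_2\preceq t^{1/2}\Theta\cE^{1/2}$. Together with \eqref{eq:ED} this gives
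\begin{gather*}
\|\nabla\psi\|_\infty\preceq t^{1-\frac d8}\Theta^{\frac d4}\cE^{\frac12},\qquad\|\ph\|_l+\|\nabla\Ze\|_l\preceq t^{1-\frac\sigma4}\Theta^{\frac\sigma2}\cE^{\frac12},\qquad\|\nabla\ph\|\preceq t^{\frac12}\Theta\cE^{\frac12},\\
\|\nabla\we\|\preceq t^{-\frac12}\cE^{\frac12},\qquad\|\nabla\we\|_p\preceq t^{-\frac34}\Theta^{\frac12}\cE^{\frac12},\qquad\|\re\|\preceq t^{-1}\Theta\cE^{\frac12}.
\end{gather*}
We call a term a \emph{remainder} if it is $\preceq t^{-1+1/30}\Theta^2\cE$.

\emph{Step 2: the critical terms.} By \eqref{eq:ED},
\[
\|\we\|_p\|\nabla\we\|+\tau S\|\nabla\we\|_p\le C\cE^{1/4}\cD^{3/4},\qquad\tau S\|\we\|_k\le C\tau^{(1-\sigma_k)/2}(\cE\cD)^{1/2}=Ct^\beta(\cE\cD)^{1/2}.
\]
We use \eqref{eq:C} for $I_1$. In $I_2$ we estimate $\Pi(\rho_1\we)$ in $L^p$ and $\Pi(\tau\rho_1\re)$ in $L^2$ by \eqref{eq:Pi}. This yields
\[
I_1+I_2\le C\sum_i\|\ve_i\|_{2d}\,\cE^{1/4}\cD^{3/4}+Ct^\beta\Gamma(\cE\cD)^{1/2}+Ct^{-1/8}\|\ve_2\|_{2d}\|\we\|\|\nabla\we\| .
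\]
The last term is $\preceq t^{-7/8}\cE$, so it is a remainder. Moreover,
\[
I_6\le Ct^{\eps/2-1}\big(\cE+t^{1/2}(\cE\cD)^{1/2}+\|\Ze\|_\infty\|\nabla\ve_2\|\cE^{1/2}\big).
\]
The third summand is $\preceq t^{-1+d/8}\Theta\cE$, again a remainder.

\emph{Step 3: the other terms are remainders.} Pointwise we have
\[
|\Ge|\le C\sum_i\Big((|\ve_i|+|\nabla\mu_i|)(|\ph|+|\nabla\Ze|)+(\cH+|\partial_t\ph_1|+|\nabla\ve_i|)|\nabla\psi|\Big).
\]
So $\|\Ge\|_l\preceq t^{d/8-\sigma/4}\Theta^{3/2}\cE^{1/2}$, and \eqref{eq:Pi} gives $\|\Pi\Ge\|_p\preceq t^{-1/8}\Theta^{3/2}\cE^{1/2}$. Therefore
\begin{align*}
I_3&\le\|\ve_2\|_{2d}\|\Pi\Ge\|_p\|\nabla\we\|\preceq t^{-7/8}\Theta^2\cE,\\
I_4&\le\|\Ze\|_\infty\big(\|\re\|\|\nabla\ve_2\|+\|\dot\ve_2\|\|\nabla\we\|+\|\ue_1-\ue_2\|_\infty\|\nabla\ve_2\|\|\nabla\we\|\big)\\
&\preceq\big(t^{-1+d/8}+t^{-1+1/30}\big)\Theta^2\cE,\\
I_5&\le C\|\nabla\ph\|\big(\|\nabla\ph_1\|_{2d}+\|\nabla\ph_2\|_{2d}+\|\nabla\ve_2\|\big)\|\nabla\we\|_p\preceq t^{-3/4}\Theta^2\cE .
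\end{align*}

\emph{Step 4: conclusion.} Fix $\eps$ with $\frac1{30}-c_0\eps\ge\eps$. Then every remainder is at most $Ct^{\eps-1}g^2\cE+Ct^\eps\cD$. On a sufficiently short interval $(0,T']$ the term $Ct^\eps\cD$ can be absorbed in \eqref{eq:main}. With Young's inequality we arrive at
\[
\cE'\le C\Big(\Lambda^4+\|\ve_1\|_{2d}^4+\|\ve_2\|_{2d}^4+t^{2\beta}\Gamma^2+t^{\eps-1}g^2\Big)\cE\qquad\text{on }(0,T'].
\]
The coefficient is integrable by \eqref{eq:wphi}, \eqref{eq:wv} and \eqref{eq:g}. It remains to find $t_n\to0$ with $\cE(t_n)\to0$.

By \eqref{eq:y}, $t^{\eps-2}y\to0$, and there are $t_n\to0$ with $\|\nabla\ph(t_n)\|\le Ct_n^{1/2}$. At these times \eqref{eq:neu3}, \eqref{eq:scale} and \eqref{eq:wv} give
\[
\|\Ze\|_\infty\|\nabla\ve_2\|\le Ct_n^{d/8-\eps/2}\to0 .
\]
Also $\|\ve(t)\|\to0$, because both velocities tend to $\ve_0$ in $L^2$. So $\cN(t_n)\le C\|\Me(t_n)\|^2\to0$. Gronwall's lemma now gives $\cE=0$ on $(0,T']$. Hence $\ph=0$, $\mu=0$, $\Ze=0$ and $\we=0$. Finally, \eqref{eq:resolvent} with $\ze=\ve$ gives $(\rho_1\ve,\ve)=0$, so $\ve=0$.
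\end{proof}

\end{document}
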